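# A short proof of generic regularity for the obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figalli, Ros-Oton and Serra proved that, in a uniformly increasing family of solutions of the obstacle problem in $\mathbb R^n$, almost every solution has a singular set of zero $\mathcal H^{n-4}$ measure. We give a short proof of this theorem in all dimensions. The only fact about the obstacle problem that we use without proof is the $C^{1,1}$ regularity of solutions.

## 1. Introduction

A *solution* is a continuous function $u\ge0$ with $\Delta u=\chi_{\{u>0\}}$. Solutions are locally $C^{1,1}$ (see [C3]). A point $x\in\partial\{u>0\}$ is *singular* if
$$r^{-2}u(x+r\,\cdot)\to p_x\qquad\text{as }r\to0,$$
where $p_x\ge0$ is a homogeneous quadratic polynomial with $\Delta p_x=1$. By the $C^{1,1}$ bound, the convergence holds in $C^1_{\rm loc}$. Near all its other points the free boundary is smooth [C1, C3].

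**Theorem 1.** *Let $(u^t)_{t\in(-1,1)}$ be a nondecreasing family of solutions in $B_1\subset\mathbb R^n$, with singular sets $\Sigma^t$. Assume that*

**(M)** *whenever $u^t(x)>0$, there is $c>0$ with $u^s(x)-u^t(x)\ge c(s-t)$ for all $s\in(t,1)$.*

*Then $\mathcal H^{n-4}(\Sigma^t)=0$ for almost every $t$. For $n\le4$ this means that $\Sigma^t=\emptyset$.*

This contains [FRS, Theorem 1.1]. There the family is also continuous in $t$, and (M) is replaced by a condition on the bounded boundary values $g^t$: for each $t$ and each compact $K\subset\partial B_1\cap\{g^t>0\}$, there is $c_K>0$ such that $g^s-g^t\ge c_K(s-t)$ on $K$ for all $s>t$.

To deduce (M), let $u^t(x)>0$. Choose $K$ so large that the Poisson integral $f$ of $g^t\chi_{\partial B_1\setminus K}$ satisfies $f(x)<u^t(x)$. The function
$$F=\frac{c_K}{\sup g^t}(s-t)(u^t-f)-(u^s-u^t)$$
is subharmonic in $\{u^t>0\}$ and nonpositive on $\{u^t=0\}$. So $F_+$ is a bounded subharmonic function with zero boundary values almost everywhere. Hence $F(x)\le0$, which gives (M).

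### Previous work

Schaeffer [S] conjectured that free boundaries are generically smooth. Monneau [M] proved this for $n=2$. Figalli, Ros-Oton and Serra [FRS] proved the $\mathcal H^{n-4}$ theorem, and with it the conjecture for $n\le4$. Their paper has over a hundred pages, and I know of no shorter proof. Franceschini and Zatoń [FZ] extended its expansions to all orders. A recent preprint of Kim [K] treats the conjecture for $n=5$, using the analysis of [FRS] as an input.

### What is new

The contribution is the proof. We keep the scheme of [FRS]: stratify the union of all singular sets, estimate how fast the contact set leaves a singular point as $t$ grows, and apply a Sard-type lemma. Four changes make it short.

1. One maximum principle argument (Proposition 3) shows that, at *every* singular point, a ball of radius $r$ is cleared in time $Cr^2$, with no loss in the exponent. With an endpoint Sard lemma, this settles $n\le3$, and all lower strata in every dimension, without any second blow-up. It also makes the backward-in-time barriers of [FRS] unnecessary.
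2. By the same Sard lemma, an expansion with error $O(|x|^4)$ suffices on the top stratum, in place of $O(|x|^{5-\zeta})$. This removes the fourth blow-up, the rotational semiconvexity estimates and the Naber–Valtorta volume bounds.
3. Cubic points are handled by a Caccioppoli inequality (Lemma 9). This replaces the barrier and ODE analysis of [FRS, §5].
4. One lemma about contact sets (Lemma 10) replaces the several dimension reductions of [FRS, §§6, 8].

We use no frequency formula and no result about the thin obstacle problem. We do not reprove the other theorems of [FRS] (the expansion to order $5-\zeta$ and the dimension bounds for singular times), nor the result of [K].

### Borrowed ideas

The endpoint Sard argument is in the spirit of Bates [B]; a logarithmic variant is used in [K]. The barrier in Proposition 3 is Caffarelli's. The case $y=0$ of that proposition is the analogue of his estimate for the Stefan problem [C2]; see [CKM] for Hele-Shaw flow. The energy identities of Section 4 come from [W, M, FS].

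The statement of Lemma 8 is known, from [FS] and the frequency gap of Franceschini and Savin [FSa]. Our direct proof is inspired by their integration by parts. Rates like that of Lemma 9 are known for the thin obstacle problem [SY, CV]. Testing against a cubic, completing the square, and comparing blow-ups of ordered solutions are ideas from [FRS].

## 2. A Sard lemma

We call a set *$m$-rectifiable* if it is a countable union of Lipschitz images of subsets of $\mathbb R^m$.

**Lemma 2.** *Let $k\ge0$, $\beta>1$, $A\subset\mathbb R^n$ and $\tau:A\to(-1,1)$. Suppose that for each $x\in A$ there is $C_x$ with*
$$\tau(y)-\tau(x)\le C_x|y-x|^\beta\quad\text{for all }y\in A\text{ near }x.\tag{2.1}$$
*Suppose also that $\mathcal H^{k+\beta}(A)=0$, or that $A$ is $m$-rectifiable with $m\le k+\beta$. Then $\mathcal H^k(A\cap\{\tau=t\})=0$ for almost every $t$.*

*Proof.* Since $\tau$ is bounded, (2.1) holds for all $y\in A$ after increasing $C_x$. Splitting $A$ into the sets $\{C_x\le j\}$, we may assume that $|\tau(x)-\tau(y)|\le C|x-y|^\beta$ on $A$.

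Let $A=\bigcup_iE_i$, and let $I_i$ be the smallest closed interval containing $\tau(E_i)$. Then
$$\mathcal H^k_\infty(A\cap\{\tau=t\})\le\sum_i(\operatorname{diam}E_i)^k\chi_{I_i}(t).$$
By Fatou's lemma, it suffices to make $S=\sum_i(\operatorname{diam}E_i)^k|I_i|$ arbitrarily small. We have $S\le C\sum_i(\operatorname{diam}E_i)^{k+\beta}$. This settles the case $\mathcal H^{k+\beta}(A)=0$, which includes the case $m<k+\beta$.

Let $m=k+\beta$. Lipschitz maps preserve $\mathcal H^k$-null sets, so we may assume $A\subset[0,1]^m$. Extending $\tau$ by continuity, we may assume that $A$ is compact. Divide $[0,1]^m$ into closed cubes $Q$ of side $r$, and each $Q$ into $N^m$ equal subcubes. Cover $A$ by the nonempty sets $A\cap Q$.

If every subcube of $Q$ meets $A$, chaining through adjacent subcubes gives $\operatorname{osc}_{A\cap Q}\tau\le CN(r/N)^\beta$. These cubes contribute at most $CN^{1-\beta}$ to $S$.

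Each other cube meeting $A$ contributes at most $Cr^m$, and has a subcube inside $U_r=\{0<\operatorname{dist}(\cdot,A)\le\sqrt m\,r\}$. Hence
$$S\le CN^{1-\beta}+CN^m|U_r|.$$
Since $|U_r|\to0$, we conclude by letting $r\to0$ and then $N\to\infty$. ∎

## 3. Clearing the contact set

Fix $t$ and a point of $\Sigma^t$, which we translate to the origin. Write $u=u^t$. Constants may depend on $t$ and on the point, but not on $s$.

**Proposition 3.** *There is $c>0$ such that, for all $s\in(t,1)$, $|x|<c$ and $|y|^2\le c(s-t)$,*
$$u^s(x+y)\ge u(x)+y\cdot\nabla u(x)+c(s-t)|\nabla u(x)|.\tag{3.1}$$

*Proof.* Rescale so that the solutions are defined in $B_4$, and put $\sigma=s-t\in(0,2)$. The function $V=u^s-u$ is nonnegative, and harmonic in $\{u>0\}$. By (M), Harnack's inequality and a finite covering, there is $c_0>0$ with
$$V\ge c_0\sigma\quad\text{on }K=\overline{B_3}\cap\{u\ge1/(8n)\}.$$

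Fix a unit vector $e$, and define on $\overline{B_2}$
$$\Phi(x)=u^s(x+y)-u(x)-(y+c\sigma e)\cdot\nabla u(x).$$
In $\{u>0\}$ this function is superharmonic, because $\Delta u^s\le1=\Delta u$ and $\nabla u$ is harmonic. On $\{u=0\}$ it is nonnegative, because $\nabla u=0$ there. Taylor's formula gives
$$\Phi\ge V(\cdot+y)-\varepsilon\ge-\varepsilon,\qquad\varepsilon=C_0c\sigma,$$
where $C_0$ depends only on $\|u\|_{C^{1,1}(B_3)}$.

If $c$ is small, then $u(x)\ge1/(4n)$ implies $x+y\in K$, and hence
$$\Phi(x)\ge c_0\sigma-\varepsilon\ge4n\varepsilon\,u(x).$$

Now let $z\in B_1$ with $u(z)>0$. The function
$$\Phi+\varepsilon\big(2|x-z|^2-4nu\big)$$
is superharmonic in $B_1(z)\cap\{u>0\}$ and nonnegative on $\{u=0\}$. It is also nonnegative on $\partial B_1(z)$: use $\Phi\ge-\varepsilon$ where $u\le1/(4n)$, and $\Phi\ge4n\varepsilon u$ elsewhere. The minimum principle gives $\Phi(z)\ge0$. Thus $\Phi\ge0$ in $B_1$ for every $e$, which is (3.1). ∎

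**Corollary 4.** *Let $s>t$ and $u^s(y)=0$, with $|y|$ small.*

*(a) We have $s-t\le C|y|^2$.*

*(b) If $u-P=O(|x|^\lambda)$ for a polynomial $P$ with $\Delta P=1$, then $s-t\le C|y|^{\lambda-1}$.*

*Proof.* (a) Suppose that $|y|^2\le c(s-t)$. Since $u^s\ge0$ is $C^{1,1}$ and vanishes at $y$, the left side of (3.1) is $O(|x|^2)$. Replace $x$ by $\rho x$, divide by $\rho$, and let $\rho\to0$. This gives
$$y\cdot\nabla p_0(x)+c(s-t)|\nabla p_0(x)|\le0\quad\text{for all }x.$$
Adding the inequalities for $x$ and $-x$ gives $\nabla p_0\equiv0$, which contradicts $\Delta p_0=1$.

(b) By (a), $r=|y|>0$. Let $|u-P|\le C_1r^\lambda$ in $B_{2r}$. The function $f=u^s-P+C_1r^\lambda$ is superharmonic. By (3.1) with zero translation,
$$f\ge u^s-u\ge c(s-t)|\nabla u|\quad\text{in }B_{2r}.$$
Since $u^s(y)=u(y)=0$, the mean value inequality gives
$$2C_1r^\lambda\ge f(y)\ge c(s-t)\operatorname{avg}_{B_r(y)}|\nabla u|\ge c'(s-t)r.$$
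The last step uses that $\nabla u=\nabla p_0+o(r)$ in $B_{2r}$ and that $\nabla p_0$ is a nonzero linear map. ∎

By (a) with $y=0$, each point of $\Sigma=\bigcup_t\Sigma^t$ is singular for exactly one parameter, which we call $\tau(x)$. Again by (a), $\tau$ satisfies (2.1) on all of $\Sigma$ with $\beta=2$. Put
$$\Lambda_x=\{u^{\tau(x)}=0\},\qquad\Sigma_m=\{x\in\Sigma:\dim\{p_x=0\}=m\}\quad(0\le m\le n-1).$$

We shall use the following *cone criterion*. Let $L$ be an $m$-dimensional subspace and $\rho>0$. If
$$\operatorname{dist}(y-x,L)\le\tfrac12|y-x|\tag{3.2}$$
for all $x,y\in E$ with $|x-y|<\rho$, then $E$ is $m$-rectifiable. Indeed, the projection onto $L$ has a Lipschitz inverse on each subset of $E$ of diameter less than $\rho$.

**Lemma 5.** *The set $\Sigma_m$ is $m$-rectifiable.*

*Proof.* Let $L$ range over a countable dense family of $m$-dimensional subspaces. Let $E(L,j)$ be the set of $x\in\Sigma_m$ such that (3.2) holds for all $y\in\Lambda_x\cap B_{1/j}(x)$. These sets cover $\Sigma_m$, because $p_x(y-x)=o(|y-x|^2)$ for $y\in\Lambda_x$. For any $x,y\in\Sigma$, monotonicity gives $y\in\Lambda_x$ or $x\in\Lambda_y$. So the cone criterion applies to $E(L,j)$. ∎

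Lemma 2 with $k=0$ and $\beta=2$ now **proves Theorem 1 for $n\le3$**. From here on, $n\ge4$.

## 4. The top stratum

For $\lambda\in[3,4]$, let $\mathcal M_\lambda$ be the set of nonnegative Radon measures $\mu$ on $\mathbb R^n$ that are supported in some hyperplane through $0$ and satisfy
$$\mu(B_1)=1,\qquad\mu(RE)=R^{n-2+\lambda}\mu(E)\quad\text{for all }R>0\text{ and Borel }E.$$
Convergence of measures is tested against $C_c(\mathbb R^n)$. For $x\in\Sigma$, define
$$a_x(r)=r^{2-n}|\Lambda_x\cap B_r(x)|,\qquad\mu_{x,r}(E)=\frac{|\Lambda_x\cap(x+rE)|}{|\Lambda_x\cap B_r(x)|}.$$

We call $x$ *$\lambda$-conical* if the following two conditions hold.

**(H1)** There are $M\in\mathbb N$ and a polynomial $P$ with $\Delta P=1$ such that, for $0<r\le1/M$,
$$B_{3r}(x)\subset B_1,\qquad a_x(r)>0,\qquad\sup_{B_{3r}(x)}|u^{\tau(x)}-P|\le Ma_x(r).$$

**(H2)** Every sequence $r\to0$ has a subsequence along which $\mu_{x,r}$ converges to an element of $\mathcal M_\lambda$.

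**Proposition 6.** *Every $x\in\Sigma_{n-1}$ is of one of the following types, where $P$ denotes a polynomial with $\Delta P=1$.*

- **(A)** *$x$ is $3$-conical, and $\mu_{x,r}$ converges as $r\to0$.*
- **(B)** *$x$ is $\lambda$-conical for some $\lambda\in(3,4)$, and $u^{\tau(x)}-P=O(|\cdot-x|^\lambda)$.*
- **(C)** *$u^{\tau(x)}-P=O(|\cdot-x|^4)$.*

The proof occupies this section and involves a single solution $u$. Choose coordinates so that the point is $0$ and its blow-up is $\frac12x_n^2$. Write $x=(x',x_n)$, $\Pi=\{x_n=0\}$, $\Lambda=\{u=0\}$ and $a=a_0$. Estimates on $u$ are for small $r$ and $|x|$. Constants may depend on $u$ and on the point.

### 4.1. Tools

Let $P=\frac12x_n^2+O(|x|^3)$ be a polynomial with $\Delta P=1$. Let $d=\partial_nP$, which is harmonic. Assume that near $0$
$$\tfrac14d^2-C|x|^6\le P\le d^2+C|x|^6.\tag{4.1}$$
The first example is $P=\frac12x_n^2$.

Put $w=u-P$. Then $\Delta w=-\chi_\Lambda$, and on $\Lambda$ we have $w=-P$ and $\nabla w=-\nabla P$. The functions $-w$ and $(w-Cr^6)_+$ are subharmonic in $B_{2r}$. This gives the first of the estimates
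$$\sup_{B_r}|w|\le C\operatorname{avg}_{\partial B_{2r}}|w|+Cr^6,\qquad a(r)\le C\sup_{B_{2r}}|w|.\tag{4.2}$$
The second follows by testing $\Delta w=-\chi_\Lambda$ with a cutoff function.

Let $\|\cdot\|$ be the norm of $L^2(\partial B_1)$. Given an exponent $\gamma$, put
$$w_r=r^{-\gamma}w(r\,\cdot),\qquad\dot w_r=r\partial_rw_r=x\cdot\nabla w_r-\gamma w_r,$$
$$Q(f,g)=\int_{B_1}\nabla f\cdot\nabla g-\gamma\int_{\partial B_1}fg,\qquad W_\gamma(r)=Q(w_r,w_r).$$
For Lipschitz $g$, Green's formula reads
$$Q(w_r,g)=\int_{\partial B_1}\dot w_r\,g-\int_{B_1}g\,\Delta w_r.\tag{4.3}$$
The choices $g=\dot w_r$ and $g=w_r$ give, for almost every $r$,
$$\frac r2W_\gamma'(r)=\|\dot w_r\|^2+r^{2-n-2\gamma}\int_{\Lambda\cap B_r}(\gamma P-x\cdot\nabla P),\tag{4.4}$$
$$\frac r2\frac{d}{dr}\|w_r\|^2=W_\gamma(r)+r^{2-n-2\gamma}\int_{\Lambda\cap B_r}P.\tag{4.5}$$

**Lemma 7.** *If $|w|\le C|x|^\lambda$ with $3\le\lambda\le4$, then $|d|\le C|x|^{\lambda-1}$ on $\Lambda$.*

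*Proof.* Let $z\in\Lambda$ and $r=|z|$. We may assume $d(z)>0$, replacing $d$ by $-d$ if necessary. Put $U=B_r(z)\cap\{d>0\}$. Since $0\le d\le Cr$ in $U$, (4.1) shows that for large $C_1$ the harmonic function
$$f=|x-z|^2-2nP+C_1rd$$
satisfies $f\ge|x-z|^2-Cr^6$ on $\overline U$.

For large $C_2$, the superharmonic function $w+C_2r^{\lambda-2}f$ is at least $-Cr^6$ on $\partial U$. On $\partial B_r(z)$ this follows from $|w|\le Cr^\lambda$, and on $\{d=0\}$ from $w\ge-P\ge-Cr^6$. Evaluating at $z$, where $w=-P$, gives
$$P(z)\le Cr^{\lambda-1}d(z)+Cr^6.$$
By (4.1) and $\lambda\le4$, this implies $d(z)\le Cr^{\lambda-1}$. ∎

### 4.2. Cubic growth

In this subsection and the next, $P=\frac12x_n^2$. Thus $w\ge0$ on $\Pi$, and $|w|+|x||\nabla w|=o(|x|^2)$.

**Lemma 8.** *We have $W_3\ge0$ and $|w|\le C|x|^3$. Moreover $|x_n|\le C|x|^2$ on $\Lambda$.*

*Proof.* Fix $\gamma=3-\varepsilon\in(2,3)$. Let $\theta>0$ be small, depending on $n$ and $\varepsilon$. Choose $r_0$ so that $\Lambda\cap B_{r_0}\subset\{|x_n|\le\theta|x|\}$.

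*Step 1. We show that*
$$\int_{\Lambda\cap B_{r_0}}|x|^{2-n-\gamma}\,dx<\infty.\tag{4.6}$$
Define
$$F(z)=\frac{z^3}{1+z}=z^2-z+1-\frac1{1+z},\qquad\phi(x)=-\sum_{j<n}\operatorname{Re}F(|x_n|+ix_j).$$
The function $\phi$ is even in $x_n$ and harmonic off $\Pi$. It satisfies $|\phi|+|x||\nabla\phi|\le C\min(|x|^2,|x|^3)$, and
$$\phi(x',0)=\sum_{j<n}\frac{x_j^4}{1+x_j^2},\qquad\partial_n\phi(x',0^+)=\sum_{j<n}\Big(1-\operatorname{Re}\frac1{(1+ix_j)^2}\Big)\ge0.$$
Hence, in the cone $\{|x_n|\le\theta|x|\}$, we have $\phi\ge c|x|^2$ for $|x|\ge1$ and $\phi\ge-C\theta|x|^3$ for $|x|\le1$. Here $c$ and $C$ depend only on $n$.

For $\rho>0$, consider the Kelvin transform $\psi_\rho(x)=\rho^{-3}|x|^{2-n}\phi(\rho x/|x|^2)$. It is even in $x_n$ and harmonic off $\Pi$, with $\partial_n\psi_\rho(x',0^+)\ge0$ and
$$|\psi_\rho|+|x||\nabla\psi_\rho|\le C\min(\rho^{-1}|x|^{-n},|x|^{-n-1}).$$
On $\Lambda\cap B_{r_0}$ it satisfies
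$$\psi_\rho\ge c\rho^{-1}|x|^{-n}\ \text{ if }|x|\le\rho,\qquad\psi_\rho\ge-C\theta|x|^{-n-1}\ \text{ if }|x|\ge\rho.$$

Put $D=B_{r_0}\setminus B_s$. Green's formula in the two halves of $D$ gives
$$\int_{\Lambda\cap D}\psi_\rho+2\int_{\Pi\cap D}w\,\partial_n\psi_\rho(x',0^+)=\int_{\partial D}(w\,\partial_\nu\psi_\rho-\psi_\rho\,\partial_\nu w).$$
The integral over $\Pi$ is nonnegative. The integral over $\partial B_{r_0}$ is bounded independently of $\rho$. The integral over $\partial B_s$ tends to $0$ as $s\to0$, because $|w|+|x||\nabla w|=o(|x|^2)$. Therefore
$$\int_{\Lambda\cap B_{r_0}}\psi_\rho\le C_1\quad\text{for all }\rho>0.$$

Multiply by $\rho^{\varepsilon-1}$, integrate over $\rho\in(\rho_0,2r_0)$, and exchange the integrals. The right side stays bounded as $\rho_0\to0$. For $|x|\le\rho_0$ the integral in $\rho$ is nonnegative. For $\rho_0<|x|<r_0$ it is at least
$$c|x|^{-n}\int_{|x|}^{2|x|}\rho^{\varepsilon-2}d\rho-C\theta|x|^{-n-1}\int_0^{|x|}\rho^{\varepsilon-1}d\rho\ \ge\ \Big(\frac c2-\frac{C\theta}\varepsilon\Big)|x|^{2-n-\gamma}.$$
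The bracket is positive for small $\theta$. Letting $\rho_0\to0$ proves (4.6).

*Step 2. We show that $w=O(|x|^\gamma)$.* Let $\Gamma$ be the fundamental solution of $-\Delta$. Let $G(x,y)$ be $\Gamma(x-y)$ minus its second-order Taylor polynomial in $x$ at $0$; that polynomial is harmonic.

The average of $|G(\cdot,y)|$ over $\partial B_r$ is at most $Cr^3|y|^{-n-1}$ if $|y|\ge2r$, and at most $Cr^2|y|^{-n}$ if $|y|\le2r$. In both cases it is at most $Cr^\gamma|y|^{2-n-\gamma}$. By (4.6),
$$N=\int_{\Lambda\cap B_{r_0}}G(\cdot,y)\,dy\quad\text{satisfies}\quad\operatorname{avg}_{\partial B_r}|N|\le Cr^\gamma.$$
The function $w-N$ is harmonic in $B_{r_0}$, and $\operatorname{avg}_{\partial B_r}|w-N|=o(r^2)$. So $w-N=O(|x|^3)$, and (4.2) gives $w=O(|x|^\gamma)$.

*Step 3.* Since $x\cdot\nabla P=2P\ge0$, (4.4) shows that $W_\gamma$ is nondecreasing for $\gamma\ge2$. Step 2 holds for every exponent in $(2,3)$. So for $2<\gamma<3$ we have $W_\gamma(r)\ge-\gamma\|w_r\|^2\to0$ as $r\to0$, and hence $W_\gamma\ge0$. Letting $\gamma\to3$ gives $W_3\ge0$.

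By (4.5), $r^{-3}\|w(r\,\cdot)\|$ is then nondecreasing, and so bounded as $r\to0$. Now (4.2) gives $|w|\le C|x|^3$, and Lemma 7 gives the last assertion. ∎

### 4.3. The cubic term

Let $\mathcal C_k$ be the span of the functions $Y\chi_{\{\pm x_n>0\}}$, where $Y$ is a homogeneous harmonic polynomial of degree $k$ that is odd in $x_n$. By odd reflection, the spaces $\mathcal C_k$, $k\ge1$, together span a dense subspace of $L^2(\partial B_1)$. In this subsection $\gamma=3$ and $W=W_3$.

**Lemma 9.** *There are $p_3\in\mathcal C_3$ and $\delta\in(0,1)$ such that $\|w_r-p_3\|\le Cr^\delta$.*

*Proof.* By Lemma 8 and (4.2), the measure $\Delta w_r$ has bounded mass in $B_1$. On its support, $|x_n|\le Cr$ and $|w_r|=x_n^2/(2r)\le Cr$. Thus $\int_{B_1}w_r\Delta w_r=O(r)$. For Lipschitz $g$ vanishing on $\Pi$, we also have
$$\Big|\int_{B_1}g\,\Delta w_r\Big|\le C\operatorname{Lip}(g)\,r,\qquad Q(p,g)=0\quad\text{for all }p\in\mathcal C_3.\tag{4.7}$$
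The second statement is Green's formula in the two half-balls.

Let $\pi_r\in\mathcal C_3$ be the $L^2(\partial B_1)$-projection of $w_r$, and put $z_r=w_r-\pi_r$. The functions $\pi_r$ are uniformly Lipschitz in $B_1$. Expanding $Q(w_r-z_r,w_r-z_r)=0$ and using (4.3), we get
$$W(r)+Q(z_r,z_r)=2Q(w_r,z_r)=2\int_{\partial B_1}\dot w_rz_r+O(r).$$
This gives the Caccioppoli inequality
$$W(r)+\int_{B_1}|\nabla z_r|^2\le4\|z_r\|^2+\|\dot w_r\|^2+Cr.\tag{4.8}$$

We claim that
$$\|z_r\|^2\le C\big(\|\dot w_r\|^2+r\big).\tag{4.9}$$
Otherwise $\|\dot w_r\|^2+r=o(\|z_r\|^2)$ along a sequence $r\to0$. By (4.8) and $W\ge0$, a subsequence of $z_r/\|z_r\|$ converges weakly in $H^1(B_1)$ to some $Z$. The traces converge strongly in $L^2$. So $\|Z\|=1$, $Z\perp\mathcal C_3$ in $L^2(\partial B_1)$, and $Z\ge0$ on $\Pi\cap B_1$.

Let $g=Y\chi_{\{\pm x_n>0\}}\in\mathcal C_k$. By (4.3) and (4.7),
$$Q(z_r,g)=Q(w_r,g)=O(\|\dot w_r\|+r)=o(\|z_r\|).$$
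Therefore
$$0=Q(Z,g)=(k-3)\int_{\partial B_1}Zg\mp\int_{\Pi\cap B_1}Z\,\partial_nY.$$
The choice $Y=x_n|x'|^2-\frac{n-1}3x_n^3$ gives $\int_{\Pi\cap B_1}Z|x'|^2=0$, so $Z=0$ on $\Pi\cap B_1$. The same identity then gives $Z\perp\mathcal C_k$ for all $k\ne3$. Hence $\|Z\|=0$, a contradiction. This proves (4.9).

By (4.4), $rW'\ge2\|\dot w_r\|^2$. With (4.8) and (4.9), this gives $\alpha W\le rW'+r$ for some $\alpha\in(0,1)$. Equivalently $(r^{-\alpha}W)'\ge-r^{-\alpha}$, so $W(r)\le Cr^\alpha$. By Cauchy–Schwarz and $W\ge0$,
$$\int_{r/2}^r\|\dot w_s\|\frac{ds}s\le W(r)^{1/2}\le Cr^{\alpha/2}.$$
Summing over dyadic scales, $w_r$ converges in $L^2(\partial B_1)$ at rate $r^{\alpha/2}$. Since $\liminf_{r\to0}\|\dot w_r\|=0$, (4.9) shows that the limit lies in $\mathcal C_3$. ∎

### 4.4. Proof of Proposition 6

*A criterion.* Let $w=u-P$ be as in §4.1, let $h(r)>0$, and put $v_r=w(r\,\cdot)/h(r)$. Suppose that $v_r$ is bounded on each ball as $r\to0$. Suppose also that every sequence $r\to0$ has a subsequence along which $v_r\to q$ in $L^1_{\rm loc}$, with $q$ homogeneous of degree $\lambda$ and not harmonic. Then $0$ is $\lambda$-conical.

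Indeed, the nonnegative measures $-\Delta v_r$ converge to $\nu=-\Delta q\ne0$. The measure $\nu$ is supported in $\Pi$ by Lemma 8. It is homogeneous, so it does not charge $\partial B_1$. Therefore
$$a(r)/h(r)=-\Delta v_r(B_1)\to\nu(B_1)>0,\qquad\mu_{0,r}\to\nu/\nu(B_1)\in\mathcal M_\lambda.$$
This gives (H2). It also gives $\liminf_{r\to0}a(r)/h(r)>0$, and hence (H1).

If $p_3$ is not harmonic in $\mathbb R^n$, the criterion applies with $P=\frac12x_n^2$, $h(r)=r^3$ and $q=p_3$. The point is then of type (A).

*Completing the square.* Assume now that $p_3$ is harmonic. It vanishes on $\Pi$, so $p_3=x_n\ell(x')+bx_n^3$ with $\ell$ a quadratic form. Put $g=\frac12\ell^2$ and
$$p_4=g-\tfrac12x_n^2\Delta g+\tfrac1{24}x_n^4\Delta^2g,\qquad P=\tfrac12x_n^2+p_3+p_4.$$
The quartic $p_4$ is harmonic, so $\Delta P=1$. Let $d_0=x_n+\ell$. Using $|x_n|\le|d_0|+C|x|^2$, we find
$$P-\tfrac12d_0^2=O(|x_n|^3+x_n^2|x|^2)=O(|x|d_0^2+|x|^6),$$
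$$d-d_0=O(x_n^2+|x_n||x|^2)=O(|x||d_0|+|x|^4).$$
So (4.1) holds. From now on $w=u-P$ with this $P$, and $h(r)=\|w(r\,\cdot)\|$.

Lemma 9 and (4.2) give $|w|\le C|x|^{3+\delta}$. By Lemma 7, $d$ and $d_0$ are $O(|x|^{2+\delta})$ on $\Lambda$. Also $4P-x\cdot\nabla P=x_n(d_0+bx_n^2)$, and $|x_n|\le C|x|^2$ on $\Lambda$. Hence
$$|P|+|x\cdot\nabla P|\le C|x|^{4+\delta}\quad\text{on }\Lambda.\tag{4.10}$$

*The order of vanishing.* Put $\kappa=\delta/4$ and
$$\lambda=\sup\{\gamma\le4:h(r)=O(r^\gamma)\}\in[3+\delta,4].$$
By (4.2), $a(r)\le Cr^{\lambda-\kappa}$. For $3\le\gamma\le\lambda+\kappa$, (4.10) bounds the last terms of (4.4) and (4.5) by $Cr^{4+\delta-2\gamma}a(r)\le Cr^\kappa$. So, uniformly for such $\gamma$,
$$\frac r2W_\gamma'=\|\dot w_r\|^2+O(r^\kappa),\qquad\frac r2\frac d{dr}\|w_r\|^2=W_\gamma+O(r^\kappa).\tag{4.11}$$
In particular $W_\gamma(0^+)\in[-\infty,\infty)$ exists. Integrating the two identities gives
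$$W_\gamma(0^+)\ge0\ \Longrightarrow\ W_\gamma(r)\ge-Cr^\kappa\ \Longrightarrow\ h(r)\le Cr^\gamma,\tag{4.12}$$
with $C$ independent of $\gamma$.

For $\gamma<\lambda$ we have $W_\gamma\ge-\gamma\|w_r\|^2\to0$, so (4.12) applies. Letting $\gamma\uparrow\lambda$ gives $W_\lambda\ge-Cr^\kappa$ and $h(r)\le Cr^\lambda$. By (4.2), $w=O(|x|^\lambda)$. If $\lambda=4$, the point is of type (C).

*The case $\lambda<4$.* Let $\gamma\in(\lambda,\lambda+\kappa]$. By (4.12) and the definition of $\lambda$, we have $W_\gamma(0^+)<0$. So, for small $r$ depending on $\gamma$,
$$h(r)\ge c_\gamma r^\gamma,\qquad W_\lambda(r)\le(\gamma-\lambda)r^{-2\lambda}h(r)^2.$$
Now define $w_r$ with the exponent $\lambda$, and put $H(r)=\|w_r\|^2=r^{-2\lambda}h(r)^2$. Since $\gamma$ can be arbitrarily close to $\lambda$, and $W_\lambda\ge-Cr^\kappa$, we obtain
$$r^\kappa=o(H(r)),\qquad W_\lambda(r)=o(H(r)).$$

The second identity in (4.11) gives $rH'=o(H)$. Thus $H(Rr)/H(r)\to1$, locally uniformly in $R>0$. Integrating the first identity then gives $\int_r^{Rr}\|\dot w_s\|^2\,ds/s=o(H(r))$. By Cauchy–Schwarz,
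$$\|w_{Rr}-w_r\|=o(\|w_r\|)\quad\text{for each }R>0.\tag{4.13}$$

The functions $v_r=w(r\,\cdot)/h(r)$ are bounded on each ball, by (4.2). They are also bounded in $H^1$ of each ball, because $\int_{B_1}|\nabla w_s|^2=W_\lambda(s)+\lambda H(s)\le CH(s)$. So every sequence has a subsequence that converges in $L^2_{\rm loc}$, and in $L^2$ of each sphere centered at $0$, to some $q$ with $\|q\|=1$.

By (4.13), $q$ is homogeneous of degree $\lambda$. It is not harmonic, since $\lambda$ is not an integer. By the criterion, the point is of type (B). ∎

## 5. The size of the set of conical points

Fix a metric for the convergence of nonnegative Radon measures. The set $\mathcal M=\bigcup_{3\le\lambda\le4}\mathcal M_\lambda$ is compact, and $\lambda$ is a continuous function on it. Both facts follow from $\mu(B_R)=R^{n-2+\lambda}$.

For $\mu\in\mathcal M$, the vectors $e$ with $\partial_e\mu=0$ form a subspace of a hyperplane that supports $\mu$. It is a proper subspace, since otherwise $\mu(B_R)=R^{n-1}$. Choose an $(n-2)$-dimensional subspace $L_\mu$ containing it.

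Let $S_M$ be the set of points of $\Sigma$ that satisfy (H1) with constant $M$.

**Lemma 10.** *Let $x_k,y_k\in S_M$, with $|y_k-x_k|\le r_k\to0$ and $e_k=(y_k-x_k)/r_k\to e$. Suppose that $\mu_{x_k,r_k}\to\mu$ and $\mu_{y_k,r_k}\to\tilde\mu$, where $\mu$ and $\tilde\mu$ lie in the same $\mathcal M_\lambda$. Then $\mu=\tilde\mu$ and $e\in L_\mu$.*

*Proof.* The statement is symmetric, so along a subsequence we may assume $\tau(x_k)\le\tau(y_k)$. Put
$$V_k(z)=\frac{(u^{\tau(y_k)}-u^{\tau(x_k)})(x_k+r_kz)}{a_{x_k}(r_k)+a_{y_k}(r_k)},\qquad b_k=\frac{a_{x_k}(r_k)}{a_{x_k}(r_k)+a_{y_k}(r_k)}.$$
The domains of the $V_k$ exhaust $\mathbb R^n$. We have $V_k\ge0$ and $V_k(e_k)=0$. Since $\Lambda_{y_k}\subset\Lambda_{x_k}$,
$$\Delta V_k=b_k\mu_{x_k,r_k}-(1-b_k)\mu_{y_k,r_k}(\cdot-e_k)\ge0.$$

By (H1), there is a harmonic polynomial $f_k$ with $|V_k-f_k|\le M$ in $B_2$. Then $f_k+M\ge0$ in $B_2$ and $f_k(e_k)\le M$. By Harnack's inequality, $V_k\le CM$ on $\overline{B_1}$.

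The measures $\Delta V_k$ are locally uniformly bounded, so the averages of $V_k$ over each larger sphere are bounded too. Being subharmonic and nonnegative, the $V_k$ are locally uniformly bounded. Along a subsequence, $b_k\to b$ and $V_k$ converges weakly to a locally bounded $V\ge0$ with
$$0\le\Delta V=b\mu-(1-b)\tilde\mu(\cdot-e)\le\mu.$$
Thus $V$ is harmonic off a hyperplane through $0$.

A nonnegative harmonic function in $\{z_n>0\}$ has the form $cz_n+\int z_n|z-\xi|^{-n}d\sigma(\xi)$, where $c\ge0$ and $\sigma$ is a nonnegative measure on $\{z_n=0\}$ with $\int(1+|\xi|)^{-n}d\sigma<\infty$ [ABR, Chapter 7]. The integral of this kernel over the half-ball of radius $R$ is at most $CR^{n+1}(R+|\xi|)^{-n}$. Hence
$$\int_{B_R}V\le CR^{n+1}\quad\text{for }R\ge1.$$

Test $\Delta V$ with $\zeta(\cdot/R)$, where $\zeta\in C_c^\infty(\mathbb R^n)$. The result is $O(R^{n-1})$. Dividing by $R^{n-2+\lambda}$ and using homogeneity, we get
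$$b\int\zeta\,d\mu-(1-b)\int\zeta(\cdot+e/R)\,d\tilde\mu=O(R^{1-\lambda})=O(R^{-2}).$$
Letting $R\to\infty$ gives $b\mu=(1-b)\tilde\mu$. By the normalization, $b=\frac12$ and $\mu=\tilde\mu$. Multiplying by $R$ and letting $R\to\infty$ now gives $\int\partial_e\zeta\,d\mu=0$. So $\partial_e\mu=0$. ∎

**Lemma 11.** *The points of type (A) form an $(n-2)$-rectifiable set. The points of type (B) form a set of Hausdorff dimension at most $n-2$.*

*Proof.* It suffices to consider points of a fixed $S_M$. Below, $j$ ranges over the integers $j\ge M$.

*Type (A).* Let $\mu\in\mathcal M_3$. By Lemma 10, there is $\eta>0$ with the following property. If $x,y\in S_M$, $0<r=|x-y|<\eta$, and both $\mu_{x,r}$ and $\mu_{y,r}$ are within $\eta$ of $\mu$, then (3.2) holds with $L=L_\mu$.

By the cone criterion, the set of $x\in S_M$ such that $\mu_{x,r}$ is within $\eta$ of $\mu$ for all $r<1/j$ is $(n-2)$-rectifiable. Finitely many of these open $\eta$-balls cover $\mathcal M_3$. Since $\mu_{x,r}$ converges at points of type (A), countably many such sets cover those points.

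*Type (B).* Fix $\varepsilon\in(0,1)$. For $\eta>0$ and rational $\lambda\in[3,4]$, let $E(\eta,\lambda,j)$ be the set of $x\in S_M$ such that $\mu_{x,r}$ is within $\eta$ of $\bigcup_{|\lambda'-\lambda|<\eta}\mathcal M_{\lambda'}$ for all $r<1/j$. For each fixed $\eta$, these countably many sets cover the points of type (B) in $S_M$, by (H2).

We claim that, for small $\eta$, each such set $E$ has the following property: if $x\in E$ and $r<\min(\eta,1/j)$, then $E\cap B_r(x)$ lies within distance $\varepsilon r$ of an affine $(n-2)$-plane.

Otherwise, take counterexamples $E_k=E(\eta_k,\lambda_k,j_k)$, $x_k$, $r_k$ with $\eta_k\to0$. Along a subsequence, $\lambda_k\to\lambda$ and $\mu_{x_k,r_k}\to\mu\in\mathcal M_\lambda$. There are points $y_k\in E_k\cap B_{r_k}(x_k)$ with
$$\operatorname{dist}(y_k-x_k,L_\mu)\ge\varepsilon r_k.$$
Along a further subsequence, $(y_k-x_k)/r_k$ converges, and $\mu_{y_k,r_k}$ converges to an element of the same $\mathcal M_\lambda$. This contradicts Lemma 10 and proves the claim.

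By the claim, $E\cap B_r(x)$ is covered by at most $C_n\varepsilon^{2-n}$ balls of radius $\varepsilon r$ centered in $E$. Iterating this covering gives
$$\dim_{\mathcal H}E\le n-2+\frac{\log C_n}{\log(1/\varepsilon)}.$$
The same bound holds for the points of type (B) in $S_M$. Now let $\varepsilon\to0$. ∎

## 6. Proof of Theorem 1

The case $n\le3$ was proved in Section 3. Let $n\ge4$. By Proposition 6, $\Sigma$ is the union of the countably many sets in the table. Their sizes come from Lemmas 5 and 11. The exponents come from Corollary 4(a) in the first two rows, and from Corollary 4(b) in the last two.

| Set | Size | Exponent $\beta$ in (2.1) |
|---|---|---|
| $\Sigma_0\cup\dots\cup\Sigma_{n-2}$ | $(n-2)$-rectifiable | $2$ |
| Type (A) | $(n-2)$-rectifiable | $2$ |
| Type (B) with $\lambda\ge3+1/j$, for $j\in\mathbb N$ | $\mathcal H^{n-2+1/j}$-null | $2+1/j$ |
| Type (C) | $(n-1)$-rectifiable | $3$ |

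In each row, Lemma 2 applies with $k=n-4$. Since $\Sigma^t=\Sigma\cap\{\tau=t\}$, we conclude that $\mathcal H^{n-4}(\Sigma^t)=0$ for almost every $t$. ∎

## References

[ABR] S. Axler, P. Bourdon, W. Ramey, *Harmonic Function Theory*, 2nd ed., Springer, 2001.

[B] S. M. Bates, Toward a precise smoothness hypothesis in Sard's theorem, *Proc. Amer. Math. Soc.* 117 (1993), 279–283.

[C1] L. Caffarelli, The regularity of free boundaries in higher dimensions, *Acta Math.* 139 (1977), 155–184.

[C2] L. Caffarelli, Some aspects of the one-phase Stefan problem, *Indiana Univ. Math. J.* 27 (1978), 73–77.

[C3] L. Caffarelli, The obstacle problem revisited, *J. Fourier Anal. Appl.* 4 (1998), 383–402.

[CKM] C. Collins, I. Kim, S. Munoz, Space-time geometry of Hele-Shaw flow, arXiv:2608.16509.

[CV] M. Carducci, B. Velichkov, An epiperimetric inequality for odd frequencies in the thin obstacle problem, arXiv:2409.12110.

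[FRS] A. Figalli, X. Ros-Oton, J. Serra, Generic regularity of free boundaries for the obstacle problem, *Publ. Math. IHÉS* 132 (2020), 181–292; arXiv:1912.00714.

[FS] A. Figalli, J. Serra, On the fine structure of the free boundary for the classical obstacle problem, *Invent. Math.* 215 (2019), 311–366.

[FSa] F. Franceschini, O. Savin, A note on the frequency gaps between integers in the thin obstacle problem, arXiv:2412.13425; see also arXiv:2504.16486.

[FZ] F. Franceschini, W. Zatoń, $C^\infty$ partial regularity of the singular set in the obstacle problem, arXiv:2102.00923.

[K] S. Kim, Generic regularity for the classical obstacle problem in dimension five, arXiv:2611.39276.

[M] R. Monneau, On the number of singularities for the obstacle problem in two dimensions, *J. Geom. Anal.* 13 (2003), 359–389.

[S] D. G. Schaeffer, An example of generic regularity for a nonlinear elliptic equation, *Arch. Rational Mech. Anal.* 57 (1974), 134–141.

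[SY] O. Savin, H. Yu, Contact points with integer frequencies in the thin obstacle problem, arXiv:2103.04013.

[W] G. Weiss, A homogeneity improvement approach to the obstacle problem, *Invent. Math.* 138 (1999), 23–50.
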